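\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\Ann}{\operatorname{Ann}}

\title[Centralisers in soluble groups of type $\FP_n$]
{Centralisers in soluble groups of type $\FP_n$: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof that type $\FP_n$ does not pass from a soluble
group to the centralisers of its finite subgroups.
\end{abstract}

\section{Introduction}

\noindent
This note concerns the fixed points of a finite group acting on a metabelian
group of type $\FP_n$. Such subgroups matter because the finiteness properties
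of classifying spaces for proper actions are governed by centralisers, as
L\"uck showed in \cite{Lueck}. The homological form of this principle, for
Bredon cohomology relative to the finite subgroups, reads as follows.

\begin{theorem}\cite[Lemma 3.1]{KrMN}\label{bredon}
Type Bredon-$\FP_n$ is equivalent to the following pair of conditions: the
finite subgroups fall into finitely many conjugacy classes, and each of them
has a centraliser of type $\FP_n$.
\end{theorem}

\noindent
For virtually soluble groups, $\FP_\infty$ implies Bredon-$\FP_\infty$
\cite{MN}. Kochloukova, Mart\'inez-P\'erez and Nucinkis \cite{KMN} discovered
that this fails with $n$ in place of $\infty$. They found metabelian groups
$G=A\rtimes\Z^n$, acted on by a group $H$ of order $n$, in which subgroups of
index $d$ in $H$ have centralisers of type $\FP_d$ but not $\FP_{d+1}$. In one
family $A$ has prime exponent and $H$ is cyclic. In the other $A$ is
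torsion-free of finite rank and $H$ is a Galois group over $\Q$. Their proof
uses $\Sigma$-theory, algebraic number theory and two cases of the
$\FP_m$-Conjecture \cite{Aberg,Koch}. Witzel \cite{Witzel} later gave soluble
examples of a different kind, which rely on the connectivity of horospheres in
Euclidean buildings.

We prove the theorem of \cite{KMN} in the following stronger form.

\begin{theorem}\label{main}
Let a finite group $H$ act on a set $\Omega$ with $n+1\geq 2$ elements. Then
$H$ acts on a metabelian group $G=A\rtimes Q$, where $Q\cong\Z^n$ and $A$ is a
$\Z Q$-module of Krull dimension $1$, in such a way that for every
$H_0\leq H$ with exactly $d+1$ orbits on $\Omega$,
$$C_G(H_0)\text{ is of type }\FP_d\text{ but not of type }\FP_{d+1}.$$
In particular, $G$ is of type $\FP_n$ but not $\FP_{n+1}$. The group $A$ can be
chosen to be torsion-free of finite rank, or to have any given prime exponent.
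\end{theorem}

\noindent
To recover the result of \cite{KMN}, let $\Omega$ consist of one free orbit and
one fixed point. Then $n=|H|$, and a subgroup of index $d$ has $d+1$ orbits. So
both families exist for every finite group $H$. If instead $H$ is cyclic of
order $n+1$ and $\Omega=H$, then $G\rtimes H$ is a soluble group of type
$\FP_n$ in which the centraliser of $H$ is not even finitely generated.

The proof, in Sections \ref{trees} and \ref{examples}, treats both families,
and $G$ together with all the centralisers, in a single argument: $C_G(H_0)$
acts on a product of trees, one for each orbit of $H_0$. It uses only partial
fractions, the K\"unneth formula and dimension shifting.

Our groups are modelled on those of \cite{KMN}, but we replace the Galois
extensions used there by a ring of functions on $H$, which removes the number
theory. Letting a metabelian group act on a product of trees is \AA berg's idea
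\cite{Aberg}; see also Bux \cite{Bux} and Bartholdi, Neuhauser and Woess
\cite{BNW}. Proposition \ref{criterion} is a variant of arguments in those
papers, and its proof is a direct homological instance of Bestvina--Brady Morse
theory \cite{BB} and Brown's criterion \cite{Brown}. Leary and Nucinkis
\cite{LN} used finite permutation groups in a similar way to control
centralisers in finite extensions of Bestvina--Brady groups.

As a complement, Section \ref{positive} gives a short derivation of the lower
bound obtained in \cite{KMN} for groups of finite Pr\"ufer rank, and shows that
it is always sharp. That section does depend on \AA berg's theorem. It plays no
part in the proof of Theorem \ref{main}.

\section{Preliminaries on products of trees}\label{trees}

\begin{lemma}\label{shift}
Let $0\to K\to P_d\to\cdots\to P_0\to\Z\to 0$ be an exact sequence of
$\Z\Gamma$-modules with all $P_j$ of type $\FP_\infty$. If $K$ is not finitely
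generated, then $\Gamma$ is of type $\FP_d$ but not $\FP_{d+1}$.
\end{lemma}

\begin{proof}
If $0\to M'\to P\to M\to 0$ is exact and $P$ is of type $\FP_\infty$, then $M$
is of type $\FP_{j+1}$ if and only if $M'$ is of type $\FP_j$
\cite[Proposition 1.4]{Bieri}. Applying this repeatedly, $\Gamma$ is of type
$\FP_d$ because the image of $P_d$ is finitely generated, and is not of type
$\FP_{d+1}$ because $K$ is not.
\end{proof}

\noindent
Let $m$ be a positive integer. A \emph{tree of step $m$} is a tree whose
vertices have integer heights, such that a vertex of height $t$ has exactly one
neighbour of height $t+m$, at least two of height $t-m$, and no others.

Let $T_0,\dots,T_d$ be trees of steps $m_0,\dots,m_d$, and put
$N=m_0+\dots+m_d$. The product $Y=T_0\times\dots\times T_d$ is a contractible
cube complex. The height of a vertex of $Y$ is defined as the sum of the heights
of its coordinates. Every cube has a unique lowest and a unique highest vertex.
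Their heights differ by at most $N$, and by exactly $N$ if the cube has
dimension $d+1$.

\begin{proposition}\label{criterion}
Let a group $\Gamma$ act on each $T_i$, every element changing all heights in
$T_i$ by a constant. Suppose that the diagonal action on $Y$ preserves heights,
has finitely many orbits of vertices of each height, and has finitely generated
abelian vertex stabilisers. Then $\Gamma$ is of type $\FP_d$ but not
$\FP_{d+1}$.
\end{proposition}

\begin{proof}
Write $Y[s,t]$ for the subcomplex of cubes all of whose vertices have height in
$[s,t]$. We shall apply Lemma \ref{shift} to the chain complex of
$X=Y[0,N-1]$, which has dimension at most $d$.

The chain complex of the pair $(Y[s,\infty],Y[s+1,\infty])$ is the direct sum,
over the vertices $v=(v_0,\dots,v_d)$ of height $s$, of the complexes spanned
by the cubes with lowest vertex $v$. Such a summand is
$$\bigotimes_{i=0}^d\,(\Z e_i\xrightarrow{\ \cong\ }\Z v_i),$$
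where $e_i$ is the edge going up from $v_i$, and so it is exact. Since $Y$ is
the union of the $Y[s,\infty]$, it follows that $Y[0,\infty]$ has the same
homology as $Y$. Hence
\begin{equation}\label{relative}
\widetilde H_j(X)\cong H_{j+1}(Y[0,\infty],X)\quad\text{for all }j.
\end{equation}

Now let $t\geq N$. Any cube whose highest vertex has height $t$ lies in
$Y[0,t]$. Thus the chain complex of $(Y[0,t],Y[0,t-1])$ is the direct sum, over
the vertices $v$ of height $t$, of the complexes
$$\bigotimes_{i=0}^d\,(\Z E_i\longrightarrow\Z v_i),$$
where $E_i$ is the set of edges going down from $v_i$, and each of these edges
maps to $v_i$. As $|E_i|\geq2$, the homology of each factor is free abelian,
non-zero and concentrated in degree $1$. By the K\"unneth formula, the homology
of $(Y[0,t],Y[0,t-1])$ is concentrated in degree $d+1$, and it is non-zero
whenever $Y$ has a vertex of height $t$.

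By induction on $t$ and the exact sequence of a triple, the homology of
$(Y[0,t],X)$ is also concentrated in degree $d+1$, and the $\Z\Gamma$-modules
$L_t=H_{d+1}(Y[0,t],X)$ fit into exact sequences
$$0\to L_{t-1}\to L_t\to H_{d+1}(Y[0,t],Y[0,t-1])\to0.$$
Pass to the limit and use (\ref{relative}). We find that $\widetilde H_j(X)=0$
for $j<d$, and that $\widetilde H_d(X)$ is the union of an ascending chain of
submodules $L_t$ which never becomes stationary. So
$$0\to\widetilde H_d(X)\to C_d(X)\to\cdots\to C_0(X)\to\Z\to0$$
is exact and $\widetilde H_d(X)$ is not finitely generated.

Finally, orient all edges upwards. A cube is determined by its lowest vertex
and the set of factors in which it is an edge. Therefore each $C_j(X)$ is a
finite direct sum of modules $\Z[\Gamma/\Gamma_v]$, with $\Gamma_v$ a vertex
stabiliser. These modules are of type $\FP_\infty$, being induced from the
trivial module of a finitely generated abelian group. Lemma \ref{shift}
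applies.
\end{proof}

\section{Examples of virtually metabelian groups}\label{examples}

\noindent
Let $H$ and $\Omega$ be as in Theorem \ref{main}.

\subsection{The groups}
Choose a ring $\Lambda$ and elements $f_\omega$, for $\omega\in\Omega$, in one
of two ways:

\smallskip
(i) $\Lambda=\Z$, and the $f_\omega$ are distinct prime numbers;

(ii) $\Lambda$ is a finite field of characteristic $p$ with more than $n$
elements, and the $f_\omega$ are distinct monic linear polynomials in
$\Lambda[x]$.

\smallskip\noindent
Put $R=\Lambda[\,1/f_\omega:\omega\in\Omega\,]$, a subring of $\Q$ or of
$\Lambda(x)$. Let $\nu_\omega$ be the $f_\omega$-adic valuation, and for
$k\in\Z$ put $R_\omega^k=\{r\in R:\nu_\omega(r)\geq-k\}$.

\begin{lemma}\label{fractions}
For any integers $k_\omega$, the diagonal map
$R\to\bigoplus_{\omega\in\Omega}R/R_\omega^{k_\omega}$ has finitely generated
kernel and finite cokernel.
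\end{lemma}

\begin{proof}
Multiplication by $\prod f_\omega^{k_\omega}$ embeds the kernel in $\Z$ in case
(i), and in the finite group of polynomials of degree at most $\sum k_\omega$
in case (ii).

Partial fractions give $R=\sum_\omega\Lambda[1/f_\omega]$. If all $k_\omega$
are zero, then $\Lambda[1/f_\omega]$ maps to zero in every summand other than
$R/R_\omega^0$. Consequently it maps onto that summand, and the diagonal map is
onto. Each $R_\omega^k/R_\omega^{k-1}$ embeds in the finite residue field of
$\nu_\omega$, so the cokernel remains finite when the $k_\omega$ are changed.
\end{proof}

\noindent
Let $Q\cong\Z^n$ be the group of functions $q:\Omega\to\Z$ with sum zero, on
which $H$ acts by $(hq)(\omega)=q(h^{-1}\omega)$. Every quotient
$f_\omega/f_{\omega'}$ lies in $R$, so
$$u(q)=\prod_{\omega\in\Omega}f_\omega^{\,q(\omega)}$$
defines a homomorphism from $Q$ to the units of $R$. Let $A$ be the additive
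group of all functions $a:H\to R$. The groups $H$ and $Q$ act on $A$ by
$$(ha)(y)=a(h^{-1}y),\qquad (q\cdot a)(y)=u(y^{-1}q)\,a(y)\qquad(y\in H).$$
These actions satisfy $h(q\cdot a)=(hq)\cdot(ha)$, and hence $H$ acts on
$$G=A\rtimes Q.$$

The group $A$ is torsion-free of rank $|H|$ in case (i), and has exponent $p$
in case (ii). Its annihilator in $\Z Q$ is the intersection of the kernels of
the finitely many ring homomorphisms $\Z Q\to R$ given by
$q\mapsto u(y^{-1}q)$. Their images are infinite, finitely generated subrings
of $\Q$ or $\Lambda(x)$, and such rings have dimension $1$. Thus $A$ has Krull
dimension $1$.

\subsection{The centralisers}
Let $H_0\leq H$ have orbits $\Omega_0,\dots,\Omega_d$, of sizes
$m_0,\dots,m_d$. Then $C_G(H_0)=A_0\rtimes Q_0$, where $A_0$ consists of the
functions that are constant on each coset $H_0y$, and $Q_0$ consists of those
$q\in Q$ that are constant on each $\Omega_i$. Writing $q_i$ for the value of
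$q$ on $\Omega_i$, we have
$$Q_0=\{(q_0,\dots,q_d)\in\Z^{d+1}:m_0q_0+\dots+m_dq_d=0\}.$$
If $d=0$, then $C_G(H_0)=A_0$ is a direct sum of copies of $R$. It is not
finitely generated, which is what Theorem \ref{main} asserts in this case. From
now on let $d\geq1$. For $0\leq i\leq d$ and $k\in\Z$ define
$$F_i^k=\{a\in A_0: a(y)\in R_\omega^k\text{ for all }y\in H,\
\omega\in\Omega\text{ with }y\omega\in\Omega_i\}.$$

\begin{lemma}\label{filtration}
\begin{enumerate}
\item[(a)] For each $i$, the subgroups $F_i^k$ increase strictly with $k$ and
have union $A_0$.
\item[(b)] $q\cdot F_i^k=F_i^{k-q_i}$ for all $q\in Q_0$.
\item[(c)] For any integers $k_0,\dots,k_d$, the diagonal map
$A_0\to\bigoplus_iA_0/F_i^{k_i}$ has finitely generated kernel and finite
cokernel.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only strictness needs proof. As $\Omega_i\neq\Omega$, some $q\in Q$ is
equal to $-k$ on $\Omega_i$. The function with value $u(q)$ on $H_0$ and $0$
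elsewhere lies in $F_i^k$ but not in $F_i^{k-1}$.

(b) If $y\omega\in\Omega_i$, then $\nu_\omega(u(y^{-1}q))=q(y\omega)=q_i$.

(c) Let $S$ be a set of representatives for the cosets $H_0y$. Evaluation
identifies $A_0$ with $\bigoplus_{y\in S}R$, and in the definition of $F_i^k$
it suffices to take $y\in S$. For each $y$ the sets $y^{-1}\Omega_i$ partition
$\Omega$. So evaluation gives an embedding
$$\bigoplus_iA_0/F_i^{k_i}\hookrightarrow
\bigoplus_{y\in S}\ \bigoplus_i\ \bigoplus_{\omega\in y^{-1}\Omega_i}
R/R_\omega^{k_i},$$
whose composite with the diagonal map is a direct sum of $|S|$ maps of the kind
treated in Lemma \ref{fractions}. The diagonal map has the same kernel as this
composite, and its cokernel embeds in that of the composite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T_i$ be the graph whose vertices are the cosets $a+F_i^k$, for $a\in A_0$
and $k\in\Z$. Give $a+F_i^k$ the height $m_ik$ and join it to $a+F_i^{k+1}$. By
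Lemma \ref{filtration}(a), $T_i$ is connected and every vertex has at least two
lower neighbours. Every vertex has just one higher neighbour, so there are no
circuits. Thus $T_i$ is a tree of step $m_i$.

An element $(a,q)$ of $C_G(H_0)=A_0\rtimes Q_0$ acts on the set $A_0$ by
$b\mapsto a+q\cdot b$. By Lemma \ref{filtration}(b), this induces an action on
$T_i$ in which $(a,q)$ changes heights by $-m_iq_i$. Since $\sum m_iq_i=0$,
heights in $Y=T_0\times\dots\times T_d$ are preserved.

Call $(k_0,\dots,k_d)$ the \emph{level} of the vertex $(a_i+F_i^{k_i})_i$ of
$Y$. The element $(a,q)$ subtracts $q$ from all levels, and two vertices of
equal height have levels differing by an element of $Q_0$. Hence all vertices
of a given height can be moved to one level, and vertex stabilisers lie in
$A_0$. The vertices of level $(k_0,\dots,k_d)$ form the group
$\bigoplus_iA_0/F_i^{k_i}$, on which $A_0$ acts by translations through the
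diagonal map. By Lemma \ref{filtration}(c), this action has finitely many
orbits and finitely generated abelian stabilisers. Proposition \ref{criterion}
now shows that $C_G(H_0)$ is of type $\FP_d$ but not $\FP_{d+1}$. The assertion
about $G$ is the case $H_0=1$.
\end{proof}

\section{Metabelian groups of finite Pr\"ufer rank}\label{positive}

\noindent
Let $Q$ be a finitely generated abelian group and $A$ a finitely generated
$\Z Q$-module. For a homomorphism $\chi:Q\to\R$ put
$Q_\chi=\{q:\chi(q)\geq0\}$. Let $\Delta_A(Q)$ be the set of those $\chi\neq0$
for which $A$ is not finitely generated over $\Z Q_\chi$. The module $A$ is
\emph{$m$-tame} if no non-empty sum of at most $m$ elements of $\Delta_A(Q)$ is
zero. This property passes to submodules \cite{BS}. \AA berg's theorem
\cite{Aberg} states that if a finitely generated group of finite Pr\"ufer rank
is an extension of $A$ by $Q$, then it is of type $\FP_m$ if and only if $A$ is
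$m$-tame.

\begin{lemma}\label{monoid}
Suppose that $A$ has finite Pr\"ufer rank and is not finitely generated over
$\Z M$, where $M$ is a submonoid of $Q$. Then some $\chi\in\Delta_A(Q)$ is
non-negative on $M$.
\end{lemma}

\begin{proof}
The finitely generated ring $D=\Z Q/\Ann(A)$ is not finite over $\Z M$, so the
image of some $q\in Q$ is not integral over $\Z M$. The same then holds in
$D/P$ for one of the minimal primes $P$. As $D$ embeds in a finite power of
$A$, the infinite domain $D/P$ has finite Pr\"ufer rank, and so its field of
fractions is a number field. Some discrete valuation of this field is
non-negative on $M$ and negative on $q$. Let $\chi$ be the induced homomorphism
on $Q$. Then the image of $q$ in $D$ is not integral over $\Z Q_\chi$, so the
faithful $D$-module $A$ is not finitely generated over $\Z Q_\chi$.
\end{proof}

\noindent
The next result, and the averaging over $H$ in its proof, are due to
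Kochloukova, Mart\'inez-P\'erez and Nucinkis \cite[Section 3]{KMN}.

\begin{theorem}\label{bound}
Let $G$ be a metabelian-by-finite group of finite Pr\"ufer rank and of type
$\FP_n$, where $n\geq1$. If a finite group $H$ acts on $G$, then $C_G(H)$ is of
type $\FP_d$ for $d=\lfloor n/|H|\rfloor$. Moreover, $G$ is of type
Bredon-$\FP_{\lfloor n/s\rfloor}$, where $s$ is the largest order of a finite
subgroup of $G$.
\end{theorem}

\begin{proof}
Choose a characteristic metabelian subgroup $G_1$ of finite index, and put
$A=G_1'$ and $Q=G_1/A$. For a finite group $E$ acting on $A$, the group
$H^1(E,A)$ has finite rank and finite exponent, and so is finite. In
particular, by the exact sequence
$C_{G_1}(H)\to C_Q(H)\to H^1(H,A)$, the image $Q_0$ of $C_{G_1}(H)$ has finite
index in $C_Q(H)$.

We may assume that $d\geq1$. Let $\chi_1,\dots,\chi_k\in\Delta_A(Q)$ with
$1\leq k\leq d$. We claim that $\sum\chi_j$ does not vanish on $Q_0$. If it
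did, it would vanish on $C_Q(H)$, and hence on $\prod_{h\in H}h(q)$ for every
$q\in Q$. The $k|H|\leq n$ elements $\chi_j\circ h$ of $\Delta_A(Q)$ would then
have sum zero, contrary to \AA berg's theorem.

The claim for $k=1$ and Lemma \ref{monoid} with $M=Q_0$ show that $A$ is
finitely generated over $\Z Q_0$. For $\psi\in\Delta_A(Q_0)$, the lemma with
$M=(Q_0)_\psi$ gives an element of $\Delta_A(Q)$ whose restriction to $Q_0$ is
a non-negative multiple of $\psi$, and this multiple is non-zero by the claim.
So $\psi$ extends to an element of $\Delta_A(Q)$. By the claim again, $A$ is
$d$-tame over $\Z Q_0$. Its submodule $C_A(H)$ is therefore finitely generated
and $d$-tame. By \AA berg's theorem $C_{G_1}(H)$, and hence $C_G(H)$, is of
type $\FP_d$.

By Theorem \ref{bredon}, it remains to show that there are finitely many
conjugacy classes of finite subgroups. The torsion subgroup of the Noetherian
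module $A$ has finite exponent and finite rank. It is thus finite, and we may
factor it out. The finitely generated virtually abelian group $G/A$ has
finitely many conjugacy classes of finite subgroups $E$, and the finite
subgroups of $G$ with image $E$ form at most $|H^1(E,A)|$ conjugacy classes.
\end{proof}

\begin{corollary}
The bounds in Theorem \ref{bound} are sharp for every $n\geq1$, every finite
group $H$ and every $s$.
\end{corollary}

\begin{proof}
Put $s=|H|$ and $d=\lfloor n/s\rfloor$. Let $\Omega$ consist of $d+1$ free
orbits, so that $|\Omega|>n$. The torsion-free group $G$ of Theorem \ref{main}
has finite Pr\"ufer rank and is of type $\FP_n$, while $C_G(H)$ is not of type
$\FP_{d+1}$. The finite subgroups of $G\rtimes H$ have order at most $s$, and
this group is not of type Bredon-$\FP_{d+1}$.
\end{proof}

\end{document}
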